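\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cto}{\stackrel{\mathrm{C}}{\longrightarrow}}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{step}{Step}

\title{One-point converses to the Dynkin--Lamperti theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a renewal process with step distribution $F$ and renewal function $U$.
Kevei recently proved that $\overline F = 1-F$ is regularly varying as soon as
$\overline F(t) U(t)$ has a positive limit. This product is the probability that
the total lifetime at $t$ exceeds $t$. We decide, for each of the three lifetimes
and each level $\lambda t$, whether the same converse holds. It holds at every
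nontrivial level for the spent and the residual lifetime, while for the total
lifetime it holds if and only if $\lambda \geq 1$. We also remove the assumption
that there is a limit: for two arbitrary distributions,
$\overline F_1 U_1 - \overline F_2 U_2$ tends to $0$ in Ces\`aro mean if and only
if the ratio of the truncated means is slowly varying.
\end{abstract}

\section{Introduction and the results}

Let $F$ be a distribution function on $[0,\infty)$ with $F(0)<1$, and let $(S_n)$
be the random walk with step distribution $F$ and $S_0=0$. With
$N_t = \max\{ n : S_n \leq t\}$, the spent, residual and total lifetimes at $t$ are
\[
Y_t = t - S_{N_t}, \qquad Z_t = S_{N_t+1} - t, \qquad L_t = Y_t + Z_t .
\]
We write $\overline F = 1-F$, $U = \sum_{n \geq 0} F^{*n}$, and
$m(x) = \int_0^x \overline F(u) \dd u$. For $\alpha \in [0,1]$ consider the condition
\begin{equation} \label{eq:DL}
m \text{ is regularly varying at infinity with index } 1-\alpha .
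\end{equation}
If $\alpha<1$, then by Karamata's theorem and the monotone density theorem
\eqref{eq:DL} means that $\overline F$ is regularly varying with index $-\alpha$.
Let $B_\alpha$ have the beta$(\alpha,1-\alpha)$ law, with $B_0=0$ and $B_1=1$.

By the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT}, $Y_t/t$ or $Z_t/t$ has
a nondegenerate limit law exactly when \eqref{eq:DL} holds with $\alpha \in (0,1)$,
and then $Y_t/t$ converges in law to $1-B_\alpha$. The converse half of this theorem
assumes the convergence of a whole distribution function. The Dynkin--Lamperti
problem \cite[Section 8.6.3]{BGT} asks whether the convergence of the single value
$\p(L_t>t) = \overline F(t)U(t)$ is enough. Kevei \cite{Kevei} has just shown that
it is; he attributes the case of limit $1$ to Totik.

We find all the values of the three distribution functions that have this property.
Write $f(t) \Cto c$ if $x^{-1}\int_0^x f(t) \dd t \to c$ as $x \to \infty$.

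\begin{theorem} \label{thm:one}
Let $f(t)$ and $c_\alpha$ be one of the following pairs.
\begin{itemize}
\item[(a)] $f(t) = \p(L_t > \lambda t) = \overline F(\lambda t) U(t)$ with a fixed
$\lambda \geq 1$, and
$c_\alpha = \lambda^{-\alpha} \frac{\sin(\pi\alpha)}{\pi\alpha}$, $c_0=1$.
\item[(b)] $f(t) = \p(Z_t > \lambda t)$ with a fixed $\lambda>0$, and
$c_\alpha = \p(B_\alpha \leq \frac{1}{1+\lambda})$.
\item[(c)] $f(t) = \E \varphi(Y_t/t)$, where $\varphi$ is the distribution function
of a fixed probability measure on $(0,1)$, and $c_\alpha = \E \varphi(1-B_\alpha)$.
\end{itemize}
Then $f(t) \Cto c \in [0,1]$ if and only if \eqref{eq:DL} holds with the unique
$\alpha \in [0,1]$ for which $c_\alpha=c$.
\end{theorem}

The theorem of \cite{Kevei} is part (a) with $\lambda=1$ and an ordinary limit.
Part (c) covers $\p(Y_t \geq \lambda t)$ for any one $\lambda \in (0,1)$, and
$\E (Y_t/t)^r$ for any one $r>0$. The case of the mean, $r=1$, is classical; see
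Bertoin \cite[Theorem III.6]{Bertoin}.

The only levels left are $\lambda<1$ for the total lifetime. At each of them the
converse is false, so the Dynkin--Lamperti problem lies exactly on the boundary.

\begin{theorem} \label{thm:counter}
For every $\lambda \in (0,1)$ there is an $F$ such that $\p(L_t>\lambda t)$
converges to a limit in $(0,1)$, while $x^\alpha \overline F(x)$ is, for some
$\alpha \in (0,1)$ and for large $x$, a nonconstant continuous periodic function of
$\log x$. In particular, $\overline F$ is not regularly varying.
\end{theorem}

Part (a) compares $F$ with a power tail. In fact, $F$ can be compared with any
other distribution: the product $\overline F U$ determines the large-scale
behavior of the renewal process, whether it converges or not. Indices below refer
to the underlying distribution.

\begin{theorem} \label{thm:two}
Let $F_1, F_2$ be arbitrary distribution functions on $[0,\infty)$ with $F_i(0)<1$.
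Fix $\lambda \geq 1$ and put $q_i(t) = \overline F_i(\lambda t) U_i(t)$. The
following are equivalent:
\begin{itemize}
\item[(i)] $q_1(t) - q_2(t) \Cto 0$;
\item[(ii)] $m_1/m_2$ is slowly varying;
\item[(iii)] for all $y \in (0,1)$ and $z \geq 0$
\[
\left| \p_1( Y_t \geq yt, Z_t>zt) - \p_2( Y_t \geq yt, Z_t>zt) \right| \Cto 0.
\]
\end{itemize}
Moreover, if $0 < \liminf_{t\to\infty} q_2(t) \leq \limsup_{t\to\infty} q_2(t) < 1$,
then $q_1(t)/q_2(t) \to 1$ if and only if $\overline F_1/\overline F_2$ is slowly
varying.
\end{theorem}

For example, $F_2$ may have a tail of semistable type, a case in which the renewal
function was studied by Kevei and Terhesiu \cite{KT}. Behind Theorem \ref{thm:two}
is an exact statement (Step \ref{step:unique}): the product of the L\'evy tail and
the renewal function determines a subordinator up to a linear time change. We do
not know whether Theorem \ref{thm:two} has an analogue for the functions in (b)
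and (c).

Two ideas are taken from \cite{Kevei}: passing to subsequential scaling limits,
and convolving the two renewal measures that are to be compared. The uniqueness
proof there rests on the scale invariance of the limiting equation. Here we show
instead that a suitable function is harmonic for a decreasing Markov chain, and
conclude by a Doeblin-type minorization. For linear transforms it is well known
that zeros of a Mellin transform produce log-periodic counterexamples; see Jacobsen
et al.~\cite{JMRS}. Theorem \ref{thm:counter} is a nonlinear instance of this,
obtained by the Lyapunov--Schmidt method familiar from Hopf bifurcation.

\section{Proofs}

The letter $C$ denotes finite constants that may change from line to line, and
$f \sim g$ means $f/g \to 1$.

\subsection{Scaling limits}

Subordinators may be killed, but are not identically $0$. Killing is regarded as a
jump of infinite size. For a subordinator $\sigma$ with drift $d$ and L\'evy
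measure $\Pi$ put
\[
k(t) = \Pi((t,\infty]), \quad m(t) = d + \int_0^t k(s) \dd s, \quad
U(t) = \int_0^\infty \p(\sigma_s \leq t) \dd s .
\]
In this way subordinators correspond bijectively to the positive, nondecreasing,
concave functions $m$ on $(0,\infty)$. Running $(S_n)$ at the jump times of a unit
rate Poisson process gives $d=0$, $k = \overline F$, and the functions $m$ and $U$
of the Introduction.

We recall some standard facts from \cite[Sections III.1 and III.2]{Bertoin}. The
Laplace transforms of $m(t) \dd t$ and $\dd U(t)$ at $s$ have product $s^{-2}$.
That is,
\begin{equation} \label{eq:mU}
\int_{[0,t]} m(t-s) \dd U(s) = t, \quad t \geq 0 .
\end{equation}
Used at $t$ and $2t$, this gives Erickson's bounds $t \leq m(t)U(t) \leq 2t$
\cite{Erickson}. Hence
\begin{equation} \label{eq:basic}
k(t)U(t) \leq \frac{2tk(t)}{m(t)} \leq 2, \qquad U(4t) \leq 8U(t).
\end{equation}
Let $D_a$ be the position of $\sigma$ at the time $\inf\{s : \sigma_s>a\}$. By the
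compensation formula and the strong Markov property, respectively,
\begin{align}
\p(D_a \in A) &= \int_{[0,a]} \Pi(A-s) \dd U(s), \quad A \subset (a,\infty],
\label{eq:comp} \\
U(b) - U(a) &= \E\, U(b-D_a), \quad b \geq a, \label{eq:markov}
\end{align}
where $U=0$ on $[-\infty,0)$. In particular, $U(b)-U(a) \leq U(b-a)$.

For $0 \leq a<b$, a fixed $\lambda \geq 1$, and a probability measure $\mu$ on
$(0,1)$, define
\begin{gather*}
p(a,b) = \p(D_a>b) = \int_{[0,a]} k(b-s) \dd U(s), \\
p_\mu(t) = \int p(\theta t,t) \mu(\dd\theta), \qquad q(t) = k(\lambda t)U(t).
\end{gather*}
The functions $p_\mu$ and $q$ are bounded and right-continuous. For a renewal
process $p(a,b)$ is the probability that there is no renewal in $(a,b]$, so
\begin{equation} \label{eq:YZ}
\p(Y_t \geq yt, Z_t>zt) = p((1-y)t,(1+z)t)
\end{equation}
for $y \in [0,1)$, $z \geq 0$, $y+z>0$.

For $x>0$ put $m^{(x)}(t) = m(xt)/m(x)$. The corresponding subordinator has
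$k^{(x)}(t) = xk(xt)/m(x)$ and $U^{(x)}(t) = m(x)U(xt)/x$. Therefore
$q^{(x)}(t) = q(xt)$ and $p^{(x)}_\mu(t) = p_\mu(xt)$.

\begin{step} \label{step:limit}
Any sequence of subordinators with $m_n(1)=1$ has a subsequence along which $m_n$
converges on $(0,\infty)$ to the function $m$ of a subordinator. Whenever
$m_n \to m$, we have $k_n \to k$ and $U_n \to U$ at the continuity points of the
limits, and $q_n \to q$, $p_{\mu,n} \to p_\mu$ in $L^1(0,T)$ for every $T$.
\end{step}

\begin{proof}
By concavity $\min(1,t) \leq m_n(t) \leq \max(1,t)$. This gives the subsequence,
and the convergence of the Laplace transforms. Thus $U_n \to U$ by the continuity
theorem, and $k_n \to k$ since these are the derivatives of concave functions.
The claim for $q$ follows.

Fix $\theta \in (0,1)$. For all but countably many $t$, the measure $\dd U$ has no
atom at $\theta t$, and no atom at a discontinuity of $k(t-\cdot)$. For such $t$
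the extended continuous mapping theorem gives $p_n(\theta t,t) \to p(\theta t,t)$.
Now use bounded convergence in $(\theta,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

In Steps \ref{step:kernel} and \ref{step:unique} we consider two subordinators
with $q_1=q_2$ on $(0,\infty)$. Put
\[
H_1(t) = U_2(t/\lambda), \quad H_2(t) = U_1(t/\lambda), \quad
M_i(t) = \int_0^t H_i(s) \dd s .
\]
The assumption says that
\[
V := \frac{k_1}{H_1} = \frac{k_2}{H_2},
\]
and this function is nonincreasing and right-continuous. In these two steps
$d,m,H,M$ stand for the sums $d_1+d_2$, $m_1+m_2$, $H_1+H_2$, $M_1+M_2$. We shall
prove that the continuous function
\[
h = M_1/M : (0,\infty) \to (0,1)
\]
is constant. Let $W(t) = \int_{[0,t]} U_1(t-s) \dd U_2(s)$. By \eqref{eq:mU}
\begin{equation} \label{eq:MW}
M_i(v) = \lambda \int_{[0,v/\lambda]} m_i(v/\lambda-x) \dd W(x), \quad i=1,2.
\end{equation}
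If $d>0$, this shows that $h$ extends continuously to $0$ by $h(0)=d_1/d$. If
$d=0$, none of the measures against which $h$ is integrated below charges $0$.

Let $\rho$ be the measure with mass $d$ at $0$ that equals $-M(w)\dd V(w)$ on
$(0,\infty)$. By Fubini's theorem
\begin{equation} \label{eq:rho}
\rho[0,t] = d + \int_0^t (V(s)-V(t)) H(s) \dd s = m(t) - V(t)M(t).
\end{equation}

\begin{step} \label{step:kernel}
Let $\Lambda_0 = d\delta_0$, $\Lambda_t = \rho|_{[0,t]} + V(t)M(t)\delta_t$ for
$t>0$, and
\[
K_v = \int_{[0,v/\lambda]} \Lambda_{v/\lambda-x} \, \dd W(x), \quad v>0.
\]
Then $K_v$ is a finite measure on $[0,v]$, and for $b,T>0$
\begin{align}
& \int (h(w)-h(v)) K_v(\dd w) = 0, \label{eq:Kharm} \\
& K_v[0,b] \leq W(v/\lambda)\, m(b), \label{eq:Kup} \\
& K_v \geq \tfrac{1}{64} W(v/\lambda)\, \rho|_{[0,T]} \quad
\text{if } v \geq 2\lambda T. \label{eq:Klow}
\end{align}
\end{step}

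\begin{proof}
The measure $K_v$ is carried by $[0,v/\lambda] \subset [0,v]$. By \eqref{eq:rho}
the mass of $\Lambda_t$ is $m(t)$, and the same computation with $M_1=hM$ gives
$\int h \,\dd\Lambda_t = m_1(t)$. By \eqref{eq:MW}, $K_v$ has mass $M(v)/\lambda$
and $\int h \,\dd K_v = M_1(v)/\lambda$. This is \eqref{eq:Kharm}.

Next, $\Lambda_t[0,b]$ equals $m(t)$ for $t \leq b$, and $\rho[0,b]$ for $t>b$.
Both are at most $m(b)$, whence \eqref{eq:Kup}. Finally,
$\Lambda_t \geq \rho|_{[0,T]}$ for $t \geq T$, so
$K_v \geq W(v/(2\lambda)) \rho|_{[0,T]}$ for $v \geq 2\lambda T$. This implies
\eqref{eq:Klow}, because by \eqref{eq:basic}
\[
W(2t) \leq U_1(2t)U_2(2t) \leq 64\, U_1(t/2)U_2(t/2) \leq 64\, W(t). \qedhere
\]
\end{proof}

\begin{step} \label{step:unique}
If two subordinators satisfy $q_1=q_2$, then $m_1/m_2$ is constant.
\end{step}

\begin{proof}
Write $\osc_A h = \sup_A h - \inf_A h$ and $\Omega = \osc_{(0,\infty)} h \leq 1$.
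Since $m_1(t) = \int h \,\dd\Lambda_t$, it suffices to show that $\Omega=0$.

Let $r>0$ be such that $K_v[0,r]>0$ for all $v \geq r$, and let $\pi_v$ be the
restriction of $K_v$ to $[0,r]$, normalized to have mass $1$. Given $t \geq r$,
let $v$ minimize $h$ on $[r,t]$. The part of the integral \eqref{eq:Kharm} over
$(r,v]$ is nonnegative, so $\int h \,\dd\pi_v \leq h(v) \leq h(t)$. Arguing
likewise with a maximum, we get
\begin{equation} \label{eq:osc}
\osc_{[r,\infty)} h \leq \sup_{v,v' \geq r}
\left| \int h \,\dd\pi_v - \int h \,\dd\pi_{v'} \right| .
\end{equation}
If $\rho[0,T]>0$, then by \eqref{eq:Kup} and \eqref{eq:Klow} we may take
$r=2\lambda T$, and
\begin{equation} \label{eq:pi}
\pi_v \geq \frac{\rho|_{[0,T]}}{128 \lambda\, m(T)}, \qquad
\pi_v[0,b] \leq \frac{64\, m(b)}{\rho[0,T]}, \qquad v \geq r .
\end{equation}
Here we used $m(2\lambda T) \leq 2\lambda m(T)$.

\emph{Case 1: $\limsup_{T \downarrow 0} \rho[0,T]/m(T)>0$.} Along a sequence
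$T \downarrow 0$, the measures $\pi_v$, $v \geq 2\lambda T$, have a common
minorant whose mass is at least a fixed $\varepsilon>0$. Then \eqref{eq:osc} gives
$\Omega \leq (1-\varepsilon)\Omega$, so $\Omega=0$.

In the remaining cases $\rho[0,T]/m(T) \to 0$. Then $d=0$, and therefore $V>0$
near $0$. For small $s<t$ we have
\begin{equation} \label{eq:HV}
\rho[0,t] \geq \Big( 1-\frac{V(t)}{V(s)} \Big) m(s), \qquad
1 \leq \frac{H_i(t)}{H_i(s)} \leq \frac{V(s)}{V(t)} .
\end{equation}
The first bound follows from \eqref{eq:rho}. The second holds since $H_i$ is
nondecreasing and $VH_i=k_i$ is nonincreasing; it is valid whenever $V(t)>0$, and
also for $H$. The first bound with $s=t/2$ shows that $V(t)/V(t/2) \to 1$, so the
monotone function $V$ is slowly varying at $0$. By the second, so is $H_i$. Thus,
as $t \downarrow 0$,
\begin{equation} \label{eq:sv}
M_i(t) \sim tH_i(t), \qquad h(t) \sim \frac{H_1(t)}{H(t)}, \qquad
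m(t) \sim tV(t)H(t).
\end{equation}

\emph{Case 2: $V(0+)=\infty$.} Fix $\varepsilon \in (0,1)$. For small $T$ let $a$
be the largest of $T/2, T/4, \ldots$ with $V(a) \geq (1+\varepsilon)V(T)$, and put
$b=\varepsilon^2 a$, $r=2\lambda T$. By slow variation
$V(b)/V(r) \to 1+\varepsilon$ as $T \downarrow 0$. So \eqref{eq:HV} and
\eqref{eq:sv} give $\osc_{[b,r]} h \leq \varepsilon+o(1)$. They also give
$\rho[0,T] \geq \varepsilon m(a)/2$ and $m(b)/m(a) \to \varepsilon^2$. Hence
$\pi_v[0,b] \leq 128\varepsilon+o(1)$ by \eqref{eq:pi}, uniformly in $v \geq r$.
Now \eqref{eq:osc} yields $\Omega \leq 257\varepsilon$, and $\varepsilon$ is
arbitrary.

\emph{Case 3: $V(0+)<\infty$.} By \eqref{eq:HV}, $H_i(0+)>0$. Thus $W(0)>0$, and
$h(0+)$ exists. Let $T_0 = \sup\{t>0 : V(t)=V(0+)\}$, with $\sup\emptyset=0$. By
\eqref{eq:HV} the functions $H_i$, and hence $h$, are constant on $(0,T_0)$. So we
may assume $T_0<\infty$. For $v \geq r>T_0$ we have $\rho[0,r]>0$, whence
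$K_v[0,r] \geq W(0)\Lambda_{v/\lambda}[0,r]>0$. By \eqref{eq:osc},
$\Omega \leq 2\osc_{(0,r]} h$, which tends to $0$ as $r \downarrow T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Consider all the limits $(m_1^*,m_2^*)$ of $(m_1^{(x_n)},m_2^{(x_n)})$ along
sequences $x_n \to \infty$. By Step \ref{step:limit}, \eqref{eq:YZ} and
right-continuity, (i), (ii) and (iii) say, respectively, that
\[
q_1^*=q_2^*, \qquad m_1^*=m_2^*, \qquad p_1^*(a,b)=p_2^*(a,b) \ \ (0<a<b)
\]
for every such limit. The second identity implies the other two. The first implies
the second by Step \ref{step:unique}, as $m_i^*(1)=1$. The third says that, for
each $b$, the measures $k_i^*(b-s) \dd U_i^*(s)$ agree on $[0,b)$. Integrating in
$b$, we see that the product measures $k_i^*(y) \dd y\, \dd U_i^*(s)$ agree, so
$q_1^*=q_2^*$. This proves the equivalence.

Now let $0<\liminf q_2 \leq \limsup q_2<1$. If $U_2^*(0)>0$, then the limit is a
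possibly killed compound Poisson process with $U_2^*(0)=1/k_2^*(0+)$, and
$q_2^*(0+)=1$, which is impossible. So $U_2^*(0)=0$, and $U_2^*$ is continuous by
subadditivity. Consequently (ii) implies $U_1^{(x)}(1) \sim U_2^{(x)}(1)$, and so
\begin{equation} \label{eq:qratio}
\frac{q_1(x)}{q_2(x)} = (1+o(1))
\frac{\overline F_1(\lambda x)}{\overline F_2(\lambda x)} \,
\frac{m_2(x)}{m_1(x)} .
\end{equation}
If $q_1 \sim q_2$, then (i) and (ii) hold, and $\overline F_1/\overline F_2$ is
slowly varying by \eqref{eq:qratio}.

Conversely, let $\ell = \overline F_1/\overline F_2$ be slowly varying. By
\eqref{eq:basic}, $x\overline F_2(x)/m_2(x) \geq q_2(x)/2 \geq \eta>0$ for
$x \geq x_0$. So $m_2(x)x^{-\eta}$ is nondecreasing there, and
$x\overline F_2(xu)/m_2(x) \leq u^{\eta-1}$ for $x_0/x \leq u \leq 1$. Potter's
bound \cite[Theorem 1.5.6]{BGT} gives $\ell(xu)/\ell(x) \leq 2u^{-\eta/2}$ in the
same range, if $x_0$ is large. By dominated convergence
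\[
\frac{m_1(x)}{\ell(x)m_2(x)} - 1 = \int_{x_0/x}^1
\Big( \frac{\ell(xu)}{\ell(x)}-1 \Big) \frac{x\overline F_2(xu)}{m_2(x)} \dd u
+ o(1) \to 0 .
\]
Thus (ii) holds, and $q_1 \sim q_2$ by \eqref{eq:qratio}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

Fix a probability measure $\mu$ on $(0,1)$, and put
$c(\alpha) = \int \p(B_\alpha \leq \theta) \mu(\dd\theta)$. The laws of $B_\alpha$
are weakly continuous in $\alpha \in [0,1]$, and have strictly monotone likelihood
ratios for $\alpha \in (0,1)$. So $c(\cdot)$ decreases strictly and continuously
from $1$ to $0$.

In Steps \ref{step:hit}--\ref{step:stable} we fix $\alpha \in (0,1)$ and a
subordinator with
\begin{equation} \label{eq:pconst}
p_\mu(t) = c(\alpha) \quad \text{for all } t>0 .
\end{equation}
Since $p(a,t)$ is nondecreasing in $a$, for $\delta \in (0,1)$
\[
p(\delta t,t) - \mu((0,\delta)) \leq c(\alpha) \leq
p((1-\delta)t,t) + \mu((1-\delta,1)).
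\]
Therefore we can fix $\delta \in (0,1/2)$ such that for all $t>0$
\begin{equation} \label{eq:delta}
\p(D_{\delta t} \leq t) \geq \delta, \qquad
\p(D_{(1-\delta)t} \leq t) \leq 1-\delta .
\end{equation}

\begin{step} \label{step:hit}
There is a $\gamma>0$ such that
$\p(\sigma \text{ visits } (t-s,t]) \leq C(s/t)^\gamma$ for $0<s<t$. Moreover,
$U(0)=0$ and $U$ is continuous.
\end{step}

\begin{proof}
By \eqref{eq:markov} and \eqref{eq:delta},
$U((1+\delta)t) \geq (1+\delta)U(\delta t)$. Iterating, we find $\beta>0$ with
$U(s)/U(t) \leq C(s/t)^\beta$ for $s \leq t$. In particular $U(0)=0$, and $U$ is
continuous by subadditivity.

Let $R = (t-D_{(1-\delta)t})/t$ and $0<y \leq \delta/2$. The event $0 \leq R<y$
requires a jump larger than $\delta t/2$. Given its size, the jump has to start in
an interval of length $yt$. So by \eqref{eq:comp} and \eqref{eq:basic}
\[
\p(0 \leq R<y) \leq k(\delta t/2) U(yt) \leq \frac{2U(yt)}{U(\delta t/2)}
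\leq Cy^\beta .
\]
With a larger $C$ the final bound holds for all $y>0$. Together with
\eqref{eq:delta}, it gives a $\gamma \in (0,\beta)$, independent of $t$, such that
\[
\E(R^{-\gamma}; R \geq 0) \leq 1-\delta+\frac{C\gamma}{\beta-\gamma} \leq 1 .
\]
Put $r_0=t$, and $r_{n+1} = t-D_{t-\delta r_n}$ as long as $r_n>0$. By the strong
Markov property no $r_n$ equals $0$, almost surely, and $r_n^{-\gamma}$, set equal
to $0$ from the first negative $r_n$ on, is a supermartingale. If $\sigma$ visits
$(t-s,t]$ and $r_n>s/\delta$, then $0 \leq r_{n+1} \leq \delta r_n$. So on this
event some $r_n$ lies in $(0,s/\delta]$. By the maximal inequality, this has
probability at most $(s/(\delta t))^\gamma$.
\end{proof}

The next step is the key to parts (b) and (c). Define
\[
g(t) = \int_{[0,t)} (t-s)^{-\alpha} \dd U(s) \in (0,\infty], \quad t>0,
\]
and $g=0$ on $[-\infty,0]$.

\begin{step} \label{step:Q}
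There is a Markov kernel $Q$, with $Q(t,\cdot)$ carried by $(0,t)$, such that
$g(t) = \int g(w) Q(t,\dd w)$ for all $t>0$. Furthermore, for some
$\eta \in (0,1/2)$ and $\gamma'>0$, and for all $0<s<t$,
\begin{equation} \label{eq:Q}
Q(t,\dd w) \geq \frac{\eta}{t} \dd w \ \text{ on } (0,\eta t), \qquad
Q(t,(0,s)) \leq C(s/t)^{\gamma'} .
\end{equation}
\end{step}

\begin{proof}
We use the classical density of the first passage position above $y$ of a
$(1-\alpha)$-stable subordinator,
\[
j_y(v) = \frac{\sin(\pi\alpha)}{\pi v} \Big( \frac{y}{v-y} \Big)^{1-\alpha},
\quad v>y .
\]
The substitution $u=1-y/v$ turns $j_y(v)\dd v$ into the law of $B_\alpha$, and
$x-v$ into $x(u_0-u)/(1-u)$, where $u_0=1-y/x$. Hence for $x>y$
\begin{equation} \label{eq:j}
\int_y^x j_y(v) \dd v = \p(B_\alpha \leq 1-y/x), \qquad
\int_y^x (x-v)^{-\alpha} j_y(v) \dd v = x^{-\alpha}.
\end{equation}
Let $\theta \in (0,1)$ and $y=(1-\theta)t$. Split the integral defining $g(t)$ at
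$\theta t$. For $s<\theta t$ insert the second formula in \eqref{eq:j} with
$x=t-s$, and for $s>\theta t$ use \eqref{eq:markov}. We obtain
\[
g(t) = \int_y^t g(t-v) j_y(v) \dd v + \E\, g(t-D_{\theta t}).
\]
Accordingly, for Borel sets $A \subset (0,t)$ let
\[
Q(t,A) = \int \bigg[ \int_{A \cap (0,\theta t)} j_{(1-\theta)t}(t-w) \dd w
+ \p(t-D_{\theta t} \in A) \bigg] \mu(\dd\theta).
\]
By Step \ref{step:hit}, $\p(D_{\theta t}=t)=0$. So by \eqref{eq:j} the total mass
is $c(\alpha)+1-p_\mu(t)$, which equals $1$ by \eqref{eq:pconst}.

Choose $\theta_0>0$ with $\mu([\theta_0,1-\theta_0])>0$. For $\theta$ in this
interval and $w<\theta_0 t$ we have
$j_{(1-\theta)t}(t-w) \geq \theta_0 \sin(\pi\alpha)/(\pi t)$. This gives the first
bound in \eqref{eq:Q}. For the second we may assume $s \leq t/2$. With $A=(0,s)$,
the first term in the bracket is the probability that $B_\alpha$ falls in an
interval of length at most $2s/t$, so it is at most
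$C(s/t)^{\min(\alpha,1-\alpha)}$. The second term is bounded by Step
\ref{step:hit}.
\end{proof}

\begin{step} \label{step:harnack}
There is a $\kappa>0$ with the following property. If $\psi:(0,T] \to [0,\infty]$
is measurable and $\psi(t) = \int \psi(w) Q(t,\dd w)$ on $(0,T]$, then
\[
\inf_{(0,T]} \psi \geq \kappa \limsup_{r \downarrow 0} \frac1r \int_0^r \psi(w) \dd w .
\]
\end{step}

\begin{proof}
Run the Markov chain with kernel $Q$ from $t \leq T$. By \eqref{eq:Q}, each step
more than halves the position with probability at least $\eta^2$. So the chain
decreases to $0$, and the expected number of its visits to any interval $[r,2r)$ is
at most $\eta^{-2}$. Let $K>1$ and $Ks \leq t$. The probability that the chain
jumps from $[Ks,\infty)$ directly into $(0,s)$ is at most
\[
C\eta^{-2} \sum_{n \geq 0} (2^n K)^{-\gamma'} .
\]
Fix $K$ so that this is at most $1/2$. Then the chain visits $[s,Ks)$ with
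probability at least $1/2$. On that interval
$\psi \geq \frac{\eta}{Ks} \int_0^{\eta s} \psi(w) \dd w$ by \eqref{eq:Q}.
Optional stopping gives the claim with $\kappa = \eta^2/(2K)$.
\end{proof}

\begin{step} \label{step:stable}
Under \eqref{eq:pconst} we have $m(t) = m(1)t^{1-\alpha}$. The same is true if
\eqref{eq:pconst} holds with $\alpha=0$ or $\alpha=1$.
\end{step}

\begin{proof}
Let $\alpha \in (0,1)$ and fix $T>0$. The function $g$ is locally integrable, so it
is finite somewhere in $(0,T]$. Step \ref{step:harnack} gives
$\int_0^r g(w) \dd w = O(r)$ as $r \downarrow 0$. Since
$g(t) \geq t^{-\alpha}U(t)$ and $U$ is monotone, $U(t) \leq Ct^\alpha$ on $(0,T]$.

Define $g_N$ like $g$, with the integrand $\min(N,(t-s)^{-\alpha})$. It is bounded
on $(0,T]$. Splitting the integral at $(1-\delta)t$, and using \eqref{eq:markov}
and \eqref{eq:delta}, we get for $t \leq T$
\[
g_N(t) \leq (\delta t)^{-\alpha}U(t) + \E\, g_N(t-D_{(1-\delta)t})
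\leq C + (1-\delta) \sup_{(0,T]} g_N .
\]
Here $C$ does not depend on $N$. Hence $g \leq C/\delta$ on $(0,T]$.

Now apply Step \ref{step:harnack} to $g-\inf_{(0,T]} g$ and to
$\sup_{(0,T]} g-g$. It shows that $r^{-1}\int_0^r g(w) \dd w$ converges both to the
infimum and to the supremum. As $T$ is arbitrary, $g$ is constant. Taking Laplace
transforms, $U$ is a multiple of $t^\alpha$, and $m$ is a multiple of
$t^{1-\alpha}$.

If $\alpha=1$, then $p_\mu=0$. Since $p(\theta t,t) \geq k(t)U(\theta t)$, we get
$k=0$, and $m$ is constant. If $\alpha=0$, then $p_\mu=1$. Take $\theta<1$ with
$\mu((0,\theta])>0$. Then $p(\theta t,t)=1$, so $U(\theta t)=U(t)$, for all $t>0$.
Thus $U$ is constant, and $m(t)=m(1)t$ by \eqref{eq:mU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $\lambda \geq 1$ the event $\{L_t>\lambda t\}$ is the disjoint union of the
events $\{S_n \leq t, \, S_{n+1}-S_n>\lambda t\}$, so $f=q$ in case (a). By
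\eqref{eq:YZ}, $f(t) = p_\mu((1+\lambda)t)$ in case (b), where $\mu$ is the unit
mass at $1/(1+\lambda)$. In case (c), $f=p_\mu$, where $\mu$ is the image of
$\dd\varphi$ under $y \mapsto 1-y$. In each case $\alpha \mapsto c_\alpha$ is a
decreasing bijection of $[0,1]$.

The subordinator with $m(t)=t^{1-\alpha}$ has $k(t)=(1-\alpha)t^{-\alpha}$ and
$U(t) = t^\alpha/(\Gamma(1+\alpha)\Gamma(2-\alpha))$. Its function $q$ in case (a),
and $p_\mu$ in cases (b) and (c), is identically $c_\alpha$. By Steps
\ref{step:unique} and \ref{step:stable}, it is the only subordinator with $m(1)=1$
having this property. So by Step \ref{step:limit} and right-continuity,
$f(t) \Cto c_\alpha$ holds if and only if every subsequential limit of $m^{(x)}$,
$x \to \infty$, equals $t^{1-\alpha}$. This is \eqref{eq:DL}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Fix $\lambda \in (0,1)$. For $\alpha \in (0,1/4]$ and $\omega \geq 1$, to be chosen
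later, we look for a L\'evy tail and a renewal density of the form
\begin{equation} \label{eq:ku}
k(t) = \sum_{n \in \mathbb Z}
\frac{A_n t^{-\alpha+\ii n\omega}}{\Gamma(1-\alpha+\ii n\omega)}, \qquad
u(t) = \sum_{n \in \mathbb Z}
\frac{A'_n t^{\alpha-1+\ii n\omega}}{\Gamma(\alpha+\ii n\omega)},
\end{equation}
where $A'$ is the convolution inverse of the sequence $A$. We want
\[
G(t) = \int_0^{\lambda t} (k(x)-k(\lambda t)) u(t-x) \dd x,
\]
the analogue of $\p(L_t \leq \lambda t)$, to be constant. Termwise integration,
which is justified in Step \ref{step:solve}, gives
\begin{equation} \label{eq:G}
G(t) = \sum_{l \in \mathbb Z} \frac{t^{\ii l\omega}}{\Gamma(1+\ii l\omega)}
\sum_{j+n=l} E_{j,n} A_j A'_n ,
\end{equation}
where
\begin{align*}
E_{j,n} &= \frac{\Gamma(1+\ii(j+n)\omega)}
{\Gamma(1-\alpha+\ii j\omega)\Gamma(\alpha+\ii n\omega)} \, I_{j,n}, \\
I_{j,n} &= \int_0^\lambda
(x^{-\alpha+\ii j\omega} - \lambda^{-\alpha+\ii j\omega})
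(1-x)^{\alpha-1+\ii n\omega} \dd x .
\end{align*}
Note that $E_{-j,-n} = \overline{E_{j,n}}$. First we locate parameters for which
the linearized problem degenerates at $l=\pm1$ only.

\begin{step} \label{step:rect}
There is a rectangle
$\mathcal R = [\alpha_-,\alpha_+] \times [\omega_-,\omega_+]
\subset (0,1/4] \times [1,\infty)$ on which
\begin{equation} \label{eq:nonres}
|E_{l,0}-E_{0,l}| \geq \frac{\alpha}{4} |l|^\alpha, \quad |l| \geq 2,
\end{equation}
$E_{0,1} \neq 0$, and $E_{1,0}/E_{0,1}$ has positive real part. Furthermore, the
real part of $\log(E_{1,0}/E_{0,1})$ has strictly opposite signs on the two sides
$\alpha=\alpha_\pm$, and so has its imaginary part on the two sides
$\omega=\omega_\pm$.
\end{step}

\begin{proof}
In this proof the implied constants depend only on $\lambda$. Let $l \geq 1$ and
$\tau=l\omega$. Integration by parts and the beta integral give
\begin{align*}
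I_{l,0} &= -\lambda^{-\alpha+\ii\tau} \frac{1-(1-\lambda)^\alpha}{\alpha}
+ O(1/\tau), \\
I_{0,l} &= \int_0^1 \left( x^{-\alpha} - \max(x,\lambda)^{-\alpha} \right)
(1-x)^{\alpha-1+\ii\tau} \dd x \\
&= \frac{\Gamma(1-\alpha)\Gamma(\alpha+\ii\tau)}{\Gamma(1+\ii\tau)}
- \frac{1}{\alpha+\ii\tau} \Big( \lambda^{-\alpha}
- \alpha \int_\lambda^1 \frac{(1-x)^{\alpha+\ii\tau}}{x^{\alpha+1}} \dd x \Big).
\end{align*}
By Stirling's formula
$\Gamma(1+\ii\tau)/\Gamma(1\mp\alpha+\ii\tau) = (\ii\tau)^{\pm\alpha}(1+O(1/\tau))$.
Therefore
\begin{equation} \label{eq:Easy}
\begin{split}
E_{l,0} &= -\kappa_\alpha (\ii\tau)^\alpha \lambda^{\ii\tau} (1+O(1/\tau)), \\
E_{0,l} &= 1-\tau^{-\alpha}(1+O(\alpha+1/\tau)),
\end{split}
\end{equation}
where $\kappa_\alpha = \lambda^{-\alpha}(1-(1-\lambda)^\alpha)/\Gamma(1+\alpha)$
lies between two positive multiples of $\alpha$.

Take a large $\omega_0$ with $\lambda^{\ii\omega_0}=-1$, and put
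$\omega_\pm = \omega_0 \pm 1/|\log\lambda|$. Choose an interval in $(0,1/4]$ over
which the continuous function $\alpha \mapsto \kappa_\alpha\omega_0^\alpha$ passes
from $1/2$ to $2$, staying between these values. On this interval $\alpha \to 0$
uniformly as $\omega_0 \to \infty$. Moreover
$\zeta := \omega_0^{-\alpha} = O(\alpha)$, and
$1/\omega_0 \leq \zeta^2 = O(\alpha^2)$. Put
$\chi(\alpha) = \kappa_\alpha\omega_0^\alpha-1+\zeta$. For large $\omega_0$ there is
a subinterval $[\alpha_-,\alpha_+]$ on which $|\chi(\alpha)| \leq \alpha/4$, with
$\chi(\alpha_\pm) = \pm\alpha_\pm/4$.

On the resulting rectangle \eqref{eq:Easy} gives, with $y=l^\alpha$ and uniformly
in $l \geq 1$,
\[
|E_{l,0}| = y\left( 1-\zeta+\chi(\alpha)+O(\alpha^2) \right), \qquad
|E_{0,l}| = 1-\zeta/y+O(\alpha^2).
\]
Hence
\[
\frac{|E_{l,0}|-|E_{0,l}|}{y} = \Big( 1-\frac1y \Big)
\Big( 1-\zeta-\frac{\zeta}{y} \Big) + \chi(\alpha) + O(\alpha^2).
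\]
For $l \geq 2$ this is at least $\alpha(\log 2-1/4)-O(\alpha^2)$, which proves
\eqref{eq:nonres} if $\omega_0$ is large. For $l=1$ it equals
$\chi(\alpha)+O(\alpha^2)$, which gives the signs on the sides
$\alpha=\alpha_\pm$. The remaining claims follow from $E_{0,1}=1+O(\alpha)$ and
$E_{1,0} = e^{\ii(\omega-\omega_0)\log\lambda}(1+O(\alpha))$.
\end{proof}

\begin{step} \label{step:solve}
There is a driftless subordinator with strictly decreasing L\'evy tail $k$ and
positive renewal density $u$ of the form \eqref{eq:ku}, such that $A_1 \neq 0$ and
$G$ is constant.
\end{step}

\begin{proof}
Now $\mathcal R$ is fixed, and constants may depend on it. Put $\br{n}=1+|n|$ and
$w_n = \br{n} e^{2\omega_+|n|}$. The sequences with $a_{-n}=\overline{a_n}$ and
$\|a\| = \sum_n w_n|a_n|<\infty$ form a real Banach algebra under convolution. Let
$\mathbf 1$ be its unit. We write $A=\mathbf 1+a$ and $A'=\mathbf 1+b$, where
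$\|a\|$ is small and $b = \sum_{n \geq 1} (-a)^{*n}$.

By Stirling's formula, $|\Gamma(s+\ii\tau)|$ is comparable to
$\br{\tau}^{s-1/2}e^{-\pi|\tau|/2}$ for $s$ in a compact subset of $(0,\infty)$.
As $2>\pi/2$, the series for $t^\alpha k(t)$, $t^{1+\alpha}k'(t)$ and
$t^{1-\alpha}u(t)$ converge absolutely and uniformly. They are real, and differ by
$O(\|a\|)$ from their values at $a=0$. So for small $\|a\|$ we have $k>0$, $k'<0$
and $u>0$, and \eqref{eq:G} holds. The Laplace transforms of $k$ and $u$ are
$\sum A_n s^{\alpha-1-\ii n\omega}$ and $\sum A'_n s^{-\alpha-\ii n\omega}$, whose
product is $1/s$. Hence $u$ is the renewal density of the driftless subordinator
with tail $k$, and $k*u \equiv 1$.

We claim that on $\mathcal R$
\begin{equation} \label{eq:bilin}
w_{j+n} \br{j+n}^{-\alpha} |E_{j,n}| \leq C w_j w_n .
\end{equation}
Indeed, Stirling's formula gives
\[
|E_{j,n}| \leq C \br{j+n}^{1/2} \Big( \frac{\br{n}}{\br{j}} \Big)^{1/2-\alpha}
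|I_{j,n}| \, e^{2\omega_+(|j|+|n|-|j+n|)} .
\]
Clearly $|I_{j,n}| \leq C$. For $x \leq \lambda$ we have
$|\int_0^x (1-v)^{\alpha-1+\ii n\omega} \dd v| \leq C\min(x,1/\br{n})$, so
integration by parts also gives
\[
|I_{j,n}| \leq C\br{j} \int_0^\lambda x^{-\alpha-1} \min(x,1/\br{n}) \dd x
\leq C \br{j} \br{n}^{\alpha-1}.
\]
Using the first bound on $I_{j,n}$ if $|j| \geq |n|$, and the second otherwise, we
find
\[
\br{j+n}^{-\alpha} |E_{j,n}| \leq C \min(\br{j},\br{n}) \,
e^{2\omega_+(|j|+|n|-|j+n|)} .
\]
Since $\br{j+n}\min(\br{j},\br{n}) \leq 2\br{j}\br{n}$, \eqref{eq:bilin} follows.

By \eqref{eq:G}, $G$ is constant if for all $l \neq 0$
\begin{equation} \label{eq:system}
(E_{l,0}-E_{0,l})a_l + R_l(a) = 0,
\end{equation}
where
\[
R_l(a) = E_{0,l}(a_l+b_l) + \sum_{j+n=l} E_{j,n} a_j b_n .
\]
Here $a+b = \sum_{n \geq 2}(-a)^{*n}$. So by \eqref{eq:bilin} the map
$a \mapsto (\br{l}^{-\alpha}R_l(a))_l$ vanishes at $0$, and has Lipschitz constant
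at most $Cr$ on the ball $\|a\| \leq r \leq 1/2$. For $\varepsilon>0$ define
$\mathcal T a$ by
\[
(\mathcal Ta)_0=0, \quad (\mathcal Ta)_{\pm1}=\varepsilon, \quad
(\mathcal Ta)_l = -\frac{R_l(a)}{E_{l,0}-E_{0,l}}, \quad |l| \geq 2 .
\]
By \eqref{eq:nonres}, for small $\varepsilon$ the map $\mathcal T$ is a contraction
of the ball $\|a\| \leq 4w_1\varepsilon$, uniformly on $\mathcal R$. For fixed $a$,
both $\mathcal Ta$ and $R_1(a)$ are continuous in $(\alpha,\omega)$, by
\eqref{eq:bilin} and dominated convergence. Hence the fixed point $a$ and the number
$R_1(a)=O(\varepsilon^2)$ depend continuously on $(\alpha,\omega)$.

The fixed point solves \eqref{eq:system} for $|l| \geq 2$. The two conjugate
equations $l=\pm1$ hold if
\[
\log \frac{E_{1,0}}{E_{0,1}-R_1(a)/\varepsilon} = 0 .
\]
For small $\varepsilon$ the left-hand side is a continuous function on
$\mathcal R$, whose real and imaginary parts have the boundary signs described in
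Step \ref{step:rect}. By the Poincar\'e--Miranda theorem such a function has a
zero. At this zero $G$ is constant, and $A_1=\varepsilon \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $k$ and $u$ from Step \ref{step:solve}, and let $\overline F=\min(1,k)$. Since
$A_1 \neq 0$, the tail has the required form. Decomposing according to the last
renewal in $[0,x]$, we have
\[
\p(L_x>\lambda x) = \int_{[0,x]} \overline F(\max(x-s,\lambda x)) \dd U(s).
\]
Let $x_n \to \infty$. Passing to a subsequence, we may assume that
$x_n^{\ii\omega} \to t^{\ii\omega}$ for some $t>0$. Put
$\widetilde m(x) = \int_0^x k(s) \dd s$. The function $\widetilde m-m$ is
eventually constant, so $m^{(x_n)} \to \widetilde m^{(t)}$. By Step
\ref{step:limit} the rescaled renewal measures converge weakly on $[0,1]$, and the
rescaled tails converge uniformly on $[\lambda,1]$, the limits being continuous.
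Thus
\[
\p(L_{x_n}>\lambda x_n) \to \int_0^t k(\max(t-s,\lambda t)) u(s) \dd s = 1-G(t),
\]
where we used $k*u \equiv 1$. This limit does not depend on $t$. It lies in
$(0,1)$, because both the last integral and $G(t)$ are positive.
\end{proof}

\end{document}
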